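# Constraints on the photon mass from Faraday rotation and gravitational lensing in galaxy clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the photon has a Proca mass, $m_\gamma$, the magnetic vector potential is physical and carries stress-energy. This stress-energy does not attract slowly moving matter, but it does deflect light. We derive an inequality which bounds $m_\gamma$ by comparing the lensing signal of a galaxy cluster with its Faraday rotation, whatever the dynamical state of the plasma. Published measurements of the Coma cluster give $m_\gamma<1\times10^{-22}\,{\rm eV}/c^2$. This is four orders of magnitude below the limit adopted by the Particle Data Group and seventeen below the limit from BATSE gamma ray bursts. If the Proca stress is isotropic on spherical shells, momentum conservation and the Friedmann equation tighten the bound to $7\times10^{-25}\,{\rm eV}/c^2$. Smaller values have been estimated from galactic fields by assuming equilibrium and neglecting external stresses. Our lensing bound needs neither assumption.

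## I. Introduction

Light from distant sources provides several ways to test whether the photon is massless. In Proca's theory, Ampère's law in Gaussian units becomes

$$
\nabla\times\mathbf B+\mu^2\mathbf A=\frac{4\pi}{c}\mathbf J+\frac1c\,\partial_t\mathbf E,\qquad \mathbf B=\nabla\times\mathbf A, \tag{1}
$$

where $\mu=m_\gamma c/\hbar$. The speed of light then depends on energy, and the potentials $(\phi,\mathbf A)$ become observable.

Bartlett et al. [1] used the first effect. From the spectral lags of gamma ray bursts (GRBs) they obtained $m_\gamma<4.0\times10^{-5}\,h\,{\rm eV}/c^2$, together with a limit on the quantum gravity energy scale. GRB 221009A has since raised the latter to about $10^{20}$ GeV [2], and we do not improve on it here. For the photon mass, fast radio bursts reach $2\times10^{-15}\,{\rm eV}/c^2$ [3]. Further progress with time delays is difficult, because intergalactic electrons mimic a mass of order $10^{-14}\,{\rm eV}/c^2$.

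The second effect is more sensitive. The Particle Data Group (PDG) [4] adopts $m_\gamma<10^{-18}\,{\rm eV}/c^2$, which Ryutov obtained from the dynamics of the solar wind [5]. Torsion balances give comparable numbers if the ambient vector potential of the Galaxy or of a cluster is assumed known [6]. Following Yamaguchi [7], Chibisov [8] and Adelberger, Dvali and Gruzinov [9] required interstellar gas to balance the stress $\mu^2A^2$, and estimated $3\times10^{-27}$ and $10^{-26}\,{\rm eV}/c^2$ respectively. The PDG does not adopt these estimates, whose status is reviewed in Ref. [10]. They require equilibrium and also a boundary condition, since equilibrium alone gives no bound. For example, $\mathbf A=A_0(\cos kz,\sin kz,0)$ has $\mathbf J\times\mathbf B=0$ for every $\mu$ and $A_0$.

A gravitational argument would avoid plasma dynamics altogether. Byrne and Burman [11] proposed one, comparing the Proca energy density with the mass density of the Galactic disc. Such arguments were later shown to be invalid, because the Proca stresses cancel the energy density in the Newtonian potential [12]. Our starting point is that this cancellation does not occur for light. Global monopoles are a familiar example of the same behaviour [13].

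We first show that the Faraday rotation of a cluster forces a minimum vector potential, while its lensing signal allows only a maximum value of $\mu^2A^2$. Together these bound $m_\gamma$ using photon propagation alone, with no degeneracy with dispersion by electrons. We then obtain a stronger, more conditional bound from momentum conservation, in which cosmology limits the external stress.

Section II contains the derivations. Section III evaluates them with published measurements and examines their robustness, and Section IV summarises. All numbers follow from closed-form expressions; we perform no new fits or simulations.

## II. Methods

We assume that:

1. electromagnetism is described by Proca's theory, minimally coupled to general relativity;
2. all other matter obeys the null energy condition;
3. the electron density $n_e(r)$ is spherical and non-increasing, with $|n_e'|/n_e\le1/\ell_n$.

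The magnetic field is arbitrary. We treat it as frozen while light crosses it, which is accurate to order $v/c$ for gas speed $v$.

We write $\hat{\mathbf n}$ for the direction of propagation, $l$ for distance along the ray and $\mathbf y$ for projected position. Angle brackets denote an average over $\hat{\mathbf n}$ with the cluster held fixed. Both observables will be related to

$$
W\equiv\int n_e^2\,|\mathbf A|^2\,{\rm d}^3x . \tag{2}
$$

### A. Modelling the rotation measure

The rotation measure (RM) of a source behind the cluster is

$$
{\rm RM}(\mathbf y)=K\int n_e\,\mathbf B\cdot\hat{\mathbf n}\,{\rm d}l , \tag{3}
$$

with $K=812\ {\rm rad\,m^{-2}\,cm^{3}\,\mu G^{-1}\,kpc^{-1}}$. A photon mass affects both circular polarisations equally. It therefore changes Eq. (3) only at relative order $(\mu c/\omega)^2$, which is negligible at radio frequency $\omega$.

For any wavenumber $k_0>0$, define

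$$
Q\equiv\int_{q>k_0}\frac{{\rm d}^2q}{(2\pi)^2}\,\frac{|\widetilde{\rm RM}(\mathbf q)|^2}{q}, \tag{4}
$$

where a tilde denotes a Fourier transform. Up to the cutoff, $Q$ is the RM variance multiplied by its correlation length and integrated over the map.

Let $\mathbf V=n_e\mathbf B$. Equation (3) gives $\widetilde{\rm RM}(\mathbf q)=K\,\hat{\mathbf n}\cdot\tilde{\mathbf V}(\mathbf q)$ for $\mathbf q\perp\hat{\mathbf n}$, so

$$
Q=K^2\int_{k>k_0}\frac{{\rm d}^3k}{(2\pi)^2}\,\delta(\mathbf k\cdot\hat{\mathbf n})\,\frac{|\hat{\mathbf n}\cdot\tilde{\mathbf V}|^2}{k}. \tag{5}
$$

Using $\langle\delta(\mathbf k\cdot\hat{\mathbf n})\,\hat n_i\hat n_j\rangle=(\delta_{ij}-\hat k_i\hat k_j)/4k$, we find

$$
\langle Q\rangle=\frac{\pi K^2}{2}\int_{k>k_0}\frac{{\rm d}^3k}{(2\pi)^3}\,\frac{|\tilde{\mathbf V}_\perp|^2}{k^2}, \tag{6}
$$

where $\tilde{\mathbf V}_\perp$ is the part of $\tilde{\mathbf V}$ transverse to $\mathbf k$. This is a form of the standard Plancherel identity for ray transforms [14].

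Now $\mathbf V=\nabla\times(n_e\mathbf A)-\nabla n_e\times\mathbf A$. For $k>k_0$ it follows that

$$
\frac{|\tilde{\mathbf V}_\perp|}{k}\le\big|\widetilde{n_e\mathbf A}\big|+\frac{1}{k_0}\big|\widetilde{\nabla n_e\times\mathbf A}\big| . \tag{7}
$$

By Parseval's theorem, the $L^2$ norms of the two terms on the right are at most $W^{1/2}$ and $W^{1/2}/(k_0\ell_n)$. The triangle inequality then gives

$$
\langle Q\rangle\le\frac{\pi K^2}{2}(1+\epsilon)^2\,W,\qquad\epsilon\equiv\frac1{k_0\ell_n}. \tag{8}
$$

This holds for every $\mathbf A$ whose curl is $\mathbf B$. No gradient term, including the potential of distant sources, can evade it.

### B. Modelling the lensing signal

With signature $(-,+,+,+)$ and $A_\alpha=(-\phi,\mathbf A)$, the mass term has the stress-energy tensor

$$
T^{(A)}_{\alpha\beta}=\frac{\mu^2}{4\pi}\left(A_\alpha A_\beta-\frac12g_{\alpha\beta}A_\lambda A^\lambda\right). \tag{9}
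$$

The source of the Newtonian potential is $T^{(A)}_{00}+T^{(A)}_{ii}=\mu^2\phi^2/2\pi$, which does not contain $\mathbf A$. This is the cancellation found in Ref. [12].

Light responds to a different combination. Let $N^\alpha=(1,\hat{\mathbf n})$. Contract the linearised Einstein equations, in harmonic gauge, with $N^\alpha N^\beta$. The trace term drops out because $N$ is null, leaving

$$
\Box\,(h_{\alpha\beta}N^\alpha N^\beta)=-\frac{16\pi G}{c^4}\,T_{\alpha\beta}N^\alpha N^\beta . \tag{10}
$$

The part $\partial_l^2-c^{-2}\partial_t^2$ of the wave operator is a total derivative along the ray. Integrating along the ray therefore gives the usual two-dimensional Poisson equation for the lensing potential [15], with surface density

$$
\Sigma(\mathbf y)=\frac1{c^2}\int T_{\alpha\beta}N^\alpha N^\beta\,{\rm d}l . \tag{11}
$$

This is the quantity that a lensing analysis reports as mass per unit area.

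The mass term contributes $\mu^2(\mathbf A\cdot\hat{\mathbf n}-\phi)^2/4\pi$ to the integrand. The Maxwell term and all other matter contribute non-negative amounts. Define

$$
S\equiv\int n_e(|\mathbf y|)^2\,\Sigma(\mathbf y)\,{\rm d}^2y . \tag{12}
$$

Every point on a ray has $r\ge|\mathbf y|$, and hence $n_e(r)\le n_e(|\mathbf y|)$. Therefore

$$
S\ge\frac{\mu^2}{4\pi c^2}\int n_e^2\,(\mathbf A\cdot\hat{\mathbf n}-\phi)^2\,{\rm d}^3x . \tag{13}
$$

Since $\langle(\mathbf A\cdot\hat{\mathbf n}-\phi)^2\rangle=|\mathbf A|^2/3+\phi^2$, we obtain

$$
\langle S\rangle\ge\frac{\mu^2W}{12\pi c^2}. \tag{14}
$$

### C. Combining the two signals

Eliminating $W$ between Eqs. (8) and (14) gives our main inequality,

$$
\boxed{\ \mu^2\le6\pi^2c^2K^2(1+\epsilon)^2\,\frac{\langle S\rangle}{\langle Q\rangle}\ } \tag{15}
$$

We have not used the equation of motion of the gas, the origin of the field, or the value of $\mathbf A$ outside the cluster.

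To apply Eq. (15) to one cluster, we identify the averages with the values inferred along our own line of sight. This is the statistical isotropy already assumed in RM analyses. We quantify the cost of dropping it in Section III.

Such analyses summarise the data with the profiles

$$
n_e=n_0\left(1+\frac{r^2}{r_c^2}\right)^{-3\beta/2},\qquad B_{\rm rms}=B_0\left(\frac{n_e}{n_0}\right)^{\eta}, \tag{16}
$$

and a magnetic energy spectrum $E(k)$, normalised to $\int E\,{\rm d}k=1$. For this density profile $\ell_n=2r_c/3\beta$. When the field varies on scales much smaller than $r_c$, the local RM power spectrum is [16]

$$
P_{\rm RM}(q)=\pi^2K^2\,\frac{E(q)}{q^2}\int n_e^2B_{\rm rms}^2\,{\rm d}l . \tag{17}
$$

We use the fitted model only as a description of this observable.

We choose $k_0$ to be half the smallest wavenumber in the fit, so that the cutoff removes no power. Define

$$
L^2=\int\frac{E}{k^2}\,{\rm d}k,\qquad I_p(s)=\int_0^\infty\frac{x^p\,{\rm d}x}{(1+x^2)^s}=\frac{\Gamma\!\left(\frac{p+1}2\right)\Gamma\!\left(s-\frac{p+1}2\right)}{2\,\Gamma(s)} . \tag{18}
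$$

Integrating $P_{\rm RM}/q$ over ${\rm d}^2q/(2\pi)^2$ and over the map gives

$$
Q=2\pi^2K^2n_0^2B_0^2L^2r_c^3\,I_2(s_B),\qquad s_B\equiv3\beta(1+\eta). \tag{19}
$$

Lensing data are summarised by a projected Navarro–Frenk–White profile, $\rho=\rho_s/[x(1+x)^2]$ with $x=r/r_s$. Because $(1+x)^2\ge4x$, this lies below the isothermal profile $\sigma_L^2/2\pi Gr^2$, where

$$
\sigma_L^2=\frac{GM_{200}}{8r_{200}}\,\frac{c_{200}}{\ln(1+c_{200})-c_{200}/(1+c_{200})} \tag{20}
$$

for mass $M_{200}$, radius $r_{200}$ and concentration $c_{200}$. Thus $\Sigma\le\sigma_L^2/(2G|\mathbf y|)$ and $S\le\pi\sigma_L^2n_0^2r_cI_0(3\beta)/G$. Equation (15) becomes

$$
\mu\le(1+\epsilon)\,\frac{c\,\sigma_L}{B_0L\,r_c}\left[\frac{3\pi\,I_0(3\beta)}{G\,I_2(s_B)}\right]^{1/2}. \tag{21}
$$

### D. Including momentum conservation

A second bound follows if we add assumptions about the stresses. We take the fields to be quasi-static, so that $\phi$ and the field momentum are negligible, and denote an average over a sphere of radius $r$ by a bar. The radial momentum equation for the total stress $T_{ij}$ is

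$$
\frac{{\rm d}\bar T_{rr}}{{\rm d}r}+\frac{3\bar T_{rr}-\bar T_{ii}}{r}=-\overline{\rho_g\,\partial_r\Phi}-\partial_t\overline{\rho_gv_r}, \tag{22}
$$

where $\rho_g$ is the gas density and $\Phi$ the gravitational potential.

Suppose that $\overline{A_r^2}=\overline{|\mathbf A|^2}/3$ on each sphere, out to a radius $R$ large enough to sample the cosmic mean. Equation (9) then acts as a negative pressure [9,17] of magnitude $P_A=\mu^2\overline{|\mathbf A|^2}/24\pi$. Writing $t_{ij}$ for the gas and Maxwell stresses and integrating Eq. (22),

$$
P_A(r)=P_A(R)+\Delta(r), \tag{23}
$$

$$
\Delta=\bar t_{rr}(r)-\bar t_{rr}(R)-\int_r^R\left[\frac{3\bar t_{rr}-\bar t_{ii}}{r'}+\overline{\rho_g\,\partial_r\Phi}+\partial_t\overline{\rho_gv_r}\right]{\rm d}r' .
$$

The term $\Delta$ vanishes in hydrostatic equilibrium, and is of the order of the gas pressure or less for subsonic motions. We assume $\Delta\le2P_0$, where $P_0$ is the central gas pressure.

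The term $P_A(R)$ is the external stress which the galactic estimates neglect. We can instead bound it. The Proca energy density is at least $3P_A$. In a flat universe whose other components have non-negative energy, its mean cannot exceed the critical value $\rho_cc^2$. Hence

$$
P_A(r)\le P_*\equiv\tfrac13\rho_cc^2+2P_0 , \tag{24}
$$

and $W\le(24\pi P_*/\mu^2)\int n_e^2\,{\rm d}^3x$. Combining this with Eqs. (8) and (19) gives

$$
\mu\le\frac{1+\epsilon}{B_0L}\left[24\pi P_*\,\frac{I_2(3\beta)}{I_2(s_B)}\right]^{1/2}. \tag{25}
$$

## III. Results

We use the Coma cluster, for which Bonafede et al. [18] imaged the RM of seven sources at a resolution of 0.7 kpc. For $h=0.71$ they adopt

$$
n_0=3.44\times10^{-3}\,{\rm cm^{-3}},\qquad r_c=291\ {\rm kpc},\qquad\beta=0.75 .
$$

They find $B_0=4.7\,\mu{\rm G}$ and $\eta=0.5$, and exclude $B_0<3\,\mu{\rm G}$ at 99% confidence. Their spectrum is $E\propto k^{-5/3}$ for $2\pi/k$ between 2 and 34 kpc, so

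$$
L^2=\frac14\left(\frac{34\ {\rm kpc}}{2\pi}\right)^2\frac{1-17^{-8/3}}{1-17^{-2/3}}=(2.94\ {\rm kpc})^2 . \tag{26}
$$

The other factors are $\epsilon=0.042$, $I_0(2.25)=0.719$, $I_2(3.375)=0.1455$ and $I_2(2.25)=0.479$. Since $\mu=1\,{\rm kpc}^{-1}$ corresponds to $6.39\times10^{-27}\,{\rm eV}/c^2$, Eq. (21) reads

$$
m_\gamma c^2\le4.3\times10^{-23}\,{\rm eV}\left(\frac{\sigma_L}{1000\ {\rm km\,s^{-1}}}\right)\left(\frac{4.7\,\mu{\rm G}}{B_0}\right). \tag{27}
$$

HyeongHan et al. [19] measure a weak lensing mass $M_{200}=(8.2\pm0.7)\times10^{14}M_\odot$, corresponding to $r_{200}=1.9$ Mpc. With $c_{200}=4$ this gives $\sigma_L=1070\ {\rm km\,s^{-1}}$, which changes by 3% or less for $3\le c_{200}\le5$. For our quoted limit we double the mass and set $c_{200}=5$, giving $\sigma_L\simeq1400\ {\rm km\,s^{-1}}$, and also lower $B_0$ to $3\,\mu{\rm G}$. This is a deliberately unfavourable choice of inputs and not a posterior quantile.

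For Eq. (25), a temperature of 8.2 keV [20] gives $P_0=8.7\times10^{-11}\,{\rm erg\,cm^{-3}}$, while $\rho_cc^2/3=2.9\times10^{-9}\,{\rm erg\,cm^{-3}}$. The cosmological term dominates, so even $\Delta=30P_0$ would weaken this bound by less than 40%. The measured gas motions in Coma are subsonic [21]. Table I lists the results.

**Table I.** Upper limits on $m_\gamma$ from Coma, in ${\rm eV}/c^2$.

| Method | Best-fit inputs | Conservative inputs |
|---|---|---|
| Lensing, Eq. (21) | $4.6\times10^{-23}$ | $9.3\times10^{-23}$ |
| Momentum conservation, Eq. (25) | $4.2\times10^{-25}$ | $6.6\times10^{-25}$ |

The margin over the PDG limit is large. For $m_\gamma=10^{-18}\,{\rm eV}/c^2$, the vector potential alone would produce more than $10^8$ times the observed lensing signal.

We can check our use of the RM fit directly against the data. Equation (17) implies an RM variance

$$
\frac{\pi}{2}K^2L_1\int n_e^2B_{\rm rms}^2\,{\rm d}l,\qquad L_1\equiv\int\frac Ek\,{\rm d}k=2.53\ {\rm kpc}. \tag{28}
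$$

The four inner sources lie at 51, 124, 372 and 532 kpc, spanning the radii which dominate $Q$. The first two are cluster members, for which we use half the path. The predicted root-mean-square RMs are 320, 260, 120 and $56\ {\rm rad\,m^{-2}}$. The means and dispersions in Table 3 of Ref. [18] give 390, 200, 400 and $53\ {\rm rad\,m^{-2}}$, and the three outer sources all exceed the prediction. The model therefore does not overstate the signal. Nor is the signal local to the radio galaxies: the third and fourth sources lie behind Coma, and a survey of 124 clusters finds similar RM scatter for background and member sources [22].

The shape of the spectrum has a limited effect. At fixed RM variance, $B_0^2L_1$ is fixed, and any spectrum obeys $L^2\ge L_1/k_{\max}$, where $k_{\max}$ is its largest wavenumber. Redistributing the power arbitrarily between 2 and 34 kpc therefore weakens the limits by at most a factor of 3.3.

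Small-scale density fluctuations could be correlated with the field. If their fractional amplitude is at most $\delta$, applying Eq. (6) to this part of $n_e\mathbf B$ shows that it supplies at most a fraction $\delta/(k_0L)$ of $Q^{1/2}$, for the fitted field strength. For the amplitude $\delta\simeq0.05$ observed at 30 kpc [23], the limits weaken by less than 25%.

The lensing inputs matter less. The larger mass of Ref. [24] corresponds to $\sigma_L\simeq1600\ {\rm km\,s^{-1}}$ and raises the conservative limit by about 14%. Shear measures $\Sigma$ relative to the cosmic mean, but that mean adds only about $10^{-4}\,{\rm g\,cm^{-2}}$ across the cluster, compared with about $0.1\,{\rm g\,cm^{-2}}$ in the core. At fixed observables, the lensing limit scales as $h^{3/2}$.

We can also drop the assumption that our line of sight is typical. Let $\lambda\ge W/3$ be the largest eigenvalue of $\int n_e^2A_iA_j\,{\rm d}^3x$, with unit eigenvector $\mathbf e$. Applying the Cauchy–Schwarz inequality against the function $n_e\,\mathbf A\cdot\mathbf e$ gives

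$$
\int n_e^2(\mathbf A\cdot\hat{\mathbf n}-\phi)^2\,{\rm d}^3x\ge\lambda\,(\mathbf e\cdot\hat{\mathbf n}-b)^2, \tag{29}
$$

where $b=\lambda^{-1}\int n_e^2\phi\,\mathbf A\cdot\mathbf e\,{\rm d}^3x$ does not depend on $\hat{\mathbf n}$. For a random orientation, $\mathbf e\cdot\hat{\mathbf n}$ is uniform on $[-1,1]$. Hence $S\ge u^2\mu^2W/12\pi c^2$ with probability at least $1-u$. Markov's inequality gives $Q\le\langle Q\rangle/p$ with probability at least $1-p$.

With $u=1/30$ and $p=1/60$, the limit computed from a single direction needs to be multiplied by $1/(u\sqrt p)=232$. For an arbitrarily anisotropic field and the conservative inputs, we thus have $m_\gamma<2.2\times10^{-20}\,{\rm eV}/c^2$ at 95% confidence over orientation. This is still more than forty times below the PDG limit.

Abell 2142 provides an independent check. Pagliotta et al. [25] find $B_0=9.5\,\mu{\rm G}$ for $\eta=0.5$, with a spectrum which extends from 7 to 470 kpc and peaks near 140 kpc. We approximate this by a Kolmogorov spectrum between 7 and 140 kpc, for which $L=12$ kpc and $\epsilon=0.36$. With $\beta=0.59$ and $r_c=110$ kpc [26], and $\sigma_L=1250\ {\rm km\,s^{-1}}$ from weak lensing [27], Eq. (21) gives $2\times10^{-23}\,{\rm eV}/c^2$. We regard this as indicative only, because the beam is 33 kpc wide and the inner sources are strongly depolarised.

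## IV. Conclusions

We have shown that the vector potential implied by Faraday rotation would act as a gravitational lens if the photon were massive. The resulting inequality, Eq. (15), applied to Coma gives

$$
m_\gamma<1\times10^{-22}\,{\rm eV}/c^2 .
$$

This improves on the GRB limit [1] by seventeen orders of magnitude, on the fast radio burst limit [3] by seven, and on the PDG limit [4,5] by four. To our knowledge it is the strongest bound which makes no assumption about plasma dynamics. With the additional assumptions of Section II D it becomes $7\times10^{-25}\,{\rm eV}/c^2$.

These numbers do not reach the nominal galactic estimates of Refs. [8,9]. Those estimates depend on equilibrium and on a negligible external stress, whereas Eq. (15) holds for merging systems, force-free fields and any external potential. Like other limits based on $\mu^2A^2$, ours apply to a Proca or Stückelberg mass. They can be evaded if the mass comes from a light Higgs field which forms vortices or whose symmetry is restored [9,28], and time delays remain valuable for such models.

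At fixed RM variance, both bounds improve as the inverse square root of the RM correlation length. Dense grids of background sources will measure that length on larger scales than the Coma images probe. Stacking such grids with lensing maps of the same clusters would also realise the orientation average in Eq. (15) directly.
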